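\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\QZ}{\operatorname{QZ}}
\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title[Compact normal subgroups of uniscalar groups]{Compact normal subgroups of uniscalar groups,\\ via twisted power series}
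\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22D05, 22E20, 20E18, 20E08, 16W60, 47S10}

\keywords{Uniscalar group, totally disconnected locally compact group, commensurated subgroup, virtual endomorphism, Zhang twist, perturbation determinant}


\begin{document}

\begin{abstract}
A totally disconnected locally compact group is uniscalar if each of its elements normalizes a compact open subgroup. A compactly generated uniscalar group has a compact open normal subgroup if it is a $p$-adic Lie group, but need not have one if it is merely locally abelian. We show that, for locally nilpotent groups and for infinite-dimensional analogues of $p$-adic Lie groups, the only obstruction is of finite exponent: modulo a compact normal subgroup, the compact open subgroups have finite exponent. Every finite exponent occurs. For an arbitrary compactly generated uniscalar group we obtain the same conclusion for the center of a compact open subgroup.

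These results rest on a uniform boundedness theorem for finitely generated monoids of operators on a $p$-adic vector space of any dimension, with a bound that does not involve the dimension. We prove it by evaluating noncommutative power series in a Zhang twist of a commutative power series ring.
\end{abstract}

\maketitle

\section{Introduction}

Whether a finitely generated group must be bounded, when each of its elements is, is a question that goes back to Burnside and Schur. For totally disconnected locally compact groups it can be phrased using the scale function of Willis~\cite{Willis1,Willis2}. Such a group $G$ is \emph{uniscalar} if its scale function is identically $1$, that is, if every element normalizes some compact open subgroup. One would like to know to what extent a compactly generated uniscalar group must have a compact open subgroup normalized by all elements at once. Using a method of Kepert and Willis~\cite{KW}, Bhattacharjee and Macpherson~\cite{BM} showed that no such subgroup need exist, and the problem became that of finding classes of groups where a positive result holds (see~\cite[Section 11]{Glockner}). The main one is due to Gl\"ockner and Willis~\cite{GW} and Parreau~\cite{Parreau}, who treated $p$-adic Lie groups, through linear groups of finite degree. More recently, Chijoff, Ferov, and Tornier~\cite{CFT} have studied the question for $(P)$-closed groups acting on trees.

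Our aim is to solve this problem for groups whose compact open subgroups are nilpotent, or are $p$-adic of possibly infinite dimension. Counterexamples already occur when a compact open subgroup $U$ is abelian, and even when it is also torsion-free. So we ask instead how large $U/\Core(U)$ can be, where $\Core(U)$ is the intersection of the conjugates of $U$. For a compactly generated uniscalar group we show that
\[U/\Core(U) \text{ has finite exponent}\]
whenever $U$ is nilpotent (Theorem~\ref{nilp-thrm}), and whenever $U$ belongs to a class of pro-$p$ groups containing the uniform groups, their Cartesian products, and congruence subgroups over $\Z_p[[x]]$ (Theorem~\ref{lazard-thrm}). With no hypothesis on $U$, the center of $U/\Core(U)$ has finite exponent (Theorem~\ref{center-thrm}). For $p$-adic Lie groups we recover the existence of a compact open normal subgroup (Corollary~\ref{lie-cor}). In general ``finite exponent'' cannot be improved, since every finite exponent occurs with $U/\Core(U)$ infinite (Example~\ref{sharp-eg}).

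Behind these results lies a statement about abstract groups. Let $G$ be a group with a finite symmetric generating set $S$, and let $A$ be a commensurated abelian subgroup. We prove that if $A/\bigcap_{n \in \Z} g^nAg^{-n}$ has finite exponent for each individual $g \in G$, then
\[\text{the exponent of } A/\Core(A) \text{ divides } \prod_{s \in S}[A : A \cap s^{-1}As]\]
(Corollary~\ref{comm-cor}). This may be compared with the theorem of Schlichting~\cite{Schlichting} and Bergman and Lenstra~\cite{BL}, where a uniform bound on the indices of the conjugates is the hypothesis. Here the hypothesis concerns one element at a time, and uniformity is the conclusion.

The heart of the matter is linear. Suppose that finitely many operators on a $\Q_p$-vector space each move a lattice $\Lambda$ out of itself by a finite amount. We show that if every product of these operators is power-bounded, then the monoid that they generate is bounded, by a constant that is independent of the dimension (Theorem~\ref{operator-thrm}). In infinite dimension there is no finite set of traces or compactness argument to fall back on. Instead, we record all products in one noncommutative power series, whose denominators come from inverting a single finite matrix. We then evaluate that matrix in a twisted power series ring, in the sense of Artin, Tate, and Van den Bergh~\cite{ATV} and Zhang~\cite{Zhang}. This ring is large enough to distinguish words of a given length, and it embeds in a matrix ring over a commutative ring, so that determinants are available. The remaining tools are classical: the letterplace embedding of a free algebra (see~\cite{LL}), and perturbation determinants (see~\cite{GK}, and~\cite{Serre} for $p$-adic Fredholm theory).

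We do not determine whether $U/\Core(U)$ has finite exponent in every compactly generated uniscalar group. Nor do we solve the problem of Caprace, Reid, and Willis~\cite{CRW} on compactly generated groups whose contraction groups are all trivial, though we exclude one class of potential simple examples (Corollary~\ref{simple-cor}).

Section~\ref{opsec} sets up the determinants and the twisted power series, and proves the theorem on operators. Section~\ref{gpsec} transfers it to virtual endomorphisms of abelian groups and to commensurated subgroups. Section~\ref{lcsec} contains the results on locally compact groups, followed by examples showing their limits.

\section{Operators}\label{opsec}

\subsection{Lattices}

Throughout this section $p$ is a prime, and $V$ is a $\Q_p$-vector space of arbitrary dimension.

A \emph{lattice} in $V$ is a $\Z_p$-submodule $\Lambda$ that spans $V$. It is \emph{separated} if $\bigcap_{k \geq 0} p^k\Lambda = 0$. Given a lattice $\Lambda$ and a linear map $g : V \to V$, the \emph{defect} of $g$ is the length $c(g)$ of the $\Z_p$-module $(g\Lambda + \Lambda)/\Lambda$. A set of linear maps is \emph{bounded} if there is an integer $k$ such that $p^kg\Lambda \subseteq \Lambda$ for all $g$ in the set, and $g$ is \emph{power-bounded} if $\{g^n \mid n \geq 0\}$ is bounded.

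An endomorphism $h$ of finite rank, of a vector space $W$ over a field $F$, can be written as $h = ab$, with $a : F^r \to W$ and $b : W \to F^r$ linear. Its \emph{trace} is $\tr(h) := \tr(ba)$. This is independent of the factorization, and is linear in $h$.

\begin{lemma}\label{lattice-lem}
Let $\Lambda$ be a separated lattice in $V$.
\begin{enumerate}
\item[$(1)$] Every $\Z_p$-linear map $\Lambda \to \Z/p^k\Z$ lifts to a $\Z_p$-linear map $\Lambda \to \Z_p$.
\item[$(2)$] If $h : V \to V$ has finite rank $r$ and $p^kh\Lambda \subseteq \Lambda$, then $h = ab$ with $a(\Z_p^r) \subseteq \Lambda$ and $b(\Lambda) \subseteq p^{-k}\Z_p^r$. In particular, $\tr(h) \in p^{-k}\Z_p$.
\item[$(3)$] If $g : V \to V$ has finite defect, then there are a linear map $u$ with $u\Lambda \subseteq \Lambda$, vectors $v_i \in \Lambda$, linear forms $\phi_i$ with $\phi_i(\Lambda) \subseteq \Z_p$, and positive integers $k_i$ with sum $c(g)$, such that
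\[g(x) = u(x) + \sum_{i} p^{-k_i}\phi_i(x)v_i \quad \text{for all } x \in V.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose elements $e_j \in \Lambda$ whose images form a basis of $\Lambda/p\Lambda$. As $\Lambda$ is torsion-free, their images form a basis of $\Lambda/p^n\Lambda$ over $\Z/p^n\Z$, for every $n$. Lift the value of the given map at each $e_j$ to $\Z_p$. These values define compatible maps $\Lambda/p^n\Lambda \to \Z/p^n\Z$, whose limit is the desired lift.

\smallskip

(2) Let $E := h(V)$. The submodule $E \cap \Lambda$ spans $E$, so it is open and closed in $E$. If it were unbounded, then by compactness of the unit sphere of $E$ it would contain a line, contrary to $\Lambda$ being separated. So $E \cap \Lambda$ is free of rank $r$. Let $a$ send the standard basis to a basis of $E \cap \Lambda$, and let $b := a^{-1}h$. Then $ba$ has entries in $p^{-k}\Z_p$.

\smallskip

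(3) Write $(g\Lambda+\Lambda)/\Lambda$ as a direct sum of cyclic groups, generated by the images of vectors $y_i$, of orders $p^{k_i}$. Set $v_i := p^{k_i}y_i$. For $x \in \Lambda$ we have $g(x) \equiv \sum_i \overline{\phi}_i(x)y_i$ modulo $\Lambda$, for unique linear maps $\overline{\phi}_i : \Lambda \to \Z/p^{k_i}\Z$. Lift these by (1), extend them linearly to $V$, and define $u$ by the displayed formula.
\end{proof}

\subsection{Perturbation determinants}

In this subsection $F$ is a complete discretely valued field containing $\Q_p$, with valuation ring $\OO$ and uniformizer $p$. A series in $F[[t]]$ is \emph{bounded} if it lies in $p^{-k}\OO[[t]]$ for some $k$.

\begin{lemma}\label{unit-lem}
Let $D \in 1+tF[[t]]$. If $D$ and $D'/D$ are both bounded, then $D$ is a unit of $\OO[[t]]$.
\end{lemma}

\begin{proof}
By the Weierstrass preparation theorem~\cite[Chapter IV, \S 9]{Lang}, $D = p^mPE$, where $m \in \Z$, $P$ is a distinguished polynomial, and $E$ is a unit of $\OO[[t]]$. Then $P'/P = D'/D - E'/E$ is bounded, and so $p^kP' \in P\OO[[t]]$ for some $k \geq 0$. Since $\deg P' < \deg P$, uniqueness of the remainder in Weierstrass division gives $P' = 0$. As $F$ has characteristic $0$, it follows that $P = 1$. Finally, $D(0) = 1$ forces $m = 0$.
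\end{proof}

We shall use the following resolvent identity, for power series in one or several (possibly noncommuting) variables, with linear maps as coefficients. If $x$ and $b$ have zero constant term, and $\rho := (1-x)^{-1}$, then
\begin{equation}\label{resolvent-eq}
(1-x-ab)^{-1} = \rho + \rho a(1-b\rho a)^{-1}b\rho,
\end{equation}
as both sides equal $\sum_{n \geq 0}\rho(ab\rho)^n$.

\begin{lemma}\label{det-lem}
Let $W$ be an $F$-vector space, and let $u : W \to W$, $a : F^r \to W$, and $b : W \to F^r$ be linear. Set $g := u+ab$ and $D := \det\big(1 - tb(1-tu)^{-1}a\big)$. Then
\[-tD'/D = \sum_{n \geq 1}\tr(g^n-u^n)t^n.\]
\end{lemma}

\begin{proof}
Let $\rho := (1-tu)^{-1}$ and $M := tb\rho a$. Then $(t\rho)' = \rho + tu\rho^2 = \rho^2$, and so $M' = b\rho^2a$. By~\eqref{resolvent-eq},
\[\sum_{n \geq 1}(g^n-u^n)t^n = t\rho a(1-M)^{-1}b\rho.\]
Taking traces coefficientwise, the right-hand side becomes
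\[t\tr\big((1-M)^{-1}b\rho^2a\big) = t\tr\big((1-M)^{-1}M'\big) = -tD'/D,\]
by Jacobi's formula for the derivative of a determinant.
\end{proof}

The next result converts the non-uniform hypothesis of power-boundedness into a uniform one.

\begin{proposition}\label{trace-prop}
Let $\Lambda$ be a separated lattice in $V$, and let $g,u : V \to V$ be linear maps such that $g$ is power-bounded, $u\Lambda \subseteq \Lambda$, and $g-u$ has finite rank. Then $\tr(g-u) \in \Z_p$.
\end{proposition}

\begin{proof}
Choose $k \geq 0$ with $p^kg^n\Lambda \subseteq \Lambda$ for all $n \geq 0$. Factor $g-u = ab$ as in Lemma~\ref{lattice-lem}(2), and form $D$ as in Lemma~\ref{det-lem}, with $F = \Q_p$. The matrices $bu^na$ have entries in $p^{-k}\Z_p$, and so $D$ is bounded. Also $\tr(g^n-u^n) \in p^{-k}\Z_p$ for all $n$, by Lemma~\ref{lattice-lem}(2), and so $D'/D$ is bounded. Hence $D \in \Z_p[[t]]$, by Lemma~\ref{unit-lem}, and $\tr(g-u) = -D'(0) \in \Z_p$.
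\end{proof}

\subsection{Twisted power series}\label{twist-sect}

Let $S$ be a finite set, and let $S^*$ be the set of words in $S$. We write $\Q_p\nc{S}$ for the ring of formal sums $\sum_{w \in S^*}a_wz_w$, where $a_w \in \Q_p$ and $z_wz_{w'} = z_{ww'}$. The subring $\Z_p\nc{S}$ is defined similarly.

Fix an integer $\ell \geq 1$, and commuting variables $x_{s,j}$, for $s \in S$ and $j \in \Z/\ell\Z$. Let $F$ be the completion of the field $\Q_p(x_{s,j})$ for the Gauss valuation, in which the valuation of a polynomial is the least valuation of its coefficients. Its valuation ring $\OO$ has uniformizer $p$. The rule $\sigma(x_{s,j}) := x_{s,j+1}$ defines a valuation-preserving automorphism of $F$, with $\sigma^{\ell} = 1$. Twisting the multiplication of $F[[\tau]]$ by $\sigma$, that is, setting
\[(a\tau^m)(b\tau^n) := a\sigma^m(b)\tau^{m+n},\]
gives the ring $F[[\tau;\sigma]]$. We call its elements \emph{integral} if they lie in the subring $\OO[[\tau;\sigma]]$.

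There are two ring homomorphisms
\[\Q_p\nc{S} \xrightarrow{\ \theta\ } F[[\tau;\sigma]] \xrightarrow{\ \iota\ } M_{\ell}(F[[t]]),\]
which we also apply entrywise to matrices. The first is given by $\theta(z_s) := x_{s,0}\tau$, so that
\[\theta(z_{s_1\cdots s_n}) = x_{s_1,0}x_{s_2,1}\cdots x_{s_n,n-1}\tau^n.\]
For the second, let $P := \sum_{j \in \Z/\ell\Z}E_{j,j+1}$ be the cyclic permutation matrix, and set
\[\iota\Big(\sum_{n} a_n\tau^n\Big) := \sum_n \diag\big(a_n,\sigma(a_n),\dots,\sigma^{\ell-1}(a_n)\big)P^nt^n.\]
Thus $\iota\theta(z_s) = tX_s$, where $X_s := \sum_j x_{s,j}E_{j,j+1} \in M_{\ell}(\OO)$. Note that $a$ is integral if and only if $\iota(a)$ has entries in $\OO[[t]]$.

\begin{lemma}\label{twist-lem}
With the notation above, the following hold.
\begin{enumerate}
\item[$(1)$] If $f = \sum_w a_wz_w$ and $\theta(f)$ is integral, then $a_w \in \Z_p$ for every word $w$ of length at most $\ell$.
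\item[$(2)$] If $a \in \OO[[\tau;\sigma]]$ is not divisible by $p$, then $\det\iota(a) \in \OO[[t]]$ is not divisible by $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $n \leq \ell$, distinct words of length $n$ give distinct monomials in the $x_{s,j}$. So the valuation of the coefficient of $\tau^n$ in $\theta(f)$ is the least valuation of the $a_w$ with $w$ of length $n$.

\smallskip

(2) Let $a_n$ be the first coefficient of $a$ that is not divisible by $p$. Modulo $p$, the series $\det\iota(a)$ begins with $\pm\, a_n\sigma(a_n)\cdots\sigma^{\ell-1}(a_n)t^{n\ell}$, and this term is nonzero.
\end{proof}

Cramer's rule for $\iota(B)$ would lose a factor of $\ell$ in the exponent of $p$. The twisted structure allows us to regain it.

\begin{proposition}\label{cramer-prop}
Let $B$ be an $r \times r$ matrix with entries in $\OO[[\tau;\sigma]]$, which is invertible over $F[[\tau;\sigma]]$. Suppose that $\det\iota(B)$ is $p^{c\ell}$ times a unit of $\OO[[t]]$. Then the entries of $p^cB^{-1}$ are integral.
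\end{proposition}

\begin{proof}
By Cramer's rule, $p^{c\ell}\iota(B^{-1})$ has entries in $\OO[[t]]$. So there is a least $e \geq 0$ for which $p^eB^{-1}$ is integral, and we may assume that $e > 0$. Then some column $\eta$ of $p^eB^{-1}$ has an entry $\eta_i$ that is not divisible by $p$. Let $E$ be the identity matrix with its $i$th column replaced by $\eta$. Then $\det\iota(E) = \det\iota(\eta_i)$ is not divisible by $p$, by Lemma~\ref{twist-lem}(2).

The matrix $BE$ is integral, and its $i$th column $B\eta$ is divisible by $p^e$. Hence $\ell$ columns of $\iota(BE)$ are divisible by $p^e$, and $p^{e\ell}$ divides $\det\iota(B)\det\iota(E)$. It follows that $e\ell \leq c\ell$.
\end{proof}

\subsection{Bounded monoids}

We can now prove the main result of this section. Given operators $g_s$ indexed by $S$, and a word $w = s_1\cdots s_n$, we write $g_w := g_{s_1}\cdots g_{s_n}$.

\begin{theorem}\label{operator-thrm}
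Let $\Lambda$ be a lattice in $V$, let $S$ be a finite set, and for each $s \in S$ let $g_s : V \to V$ be a linear map of finite defect. Set $c := \sum_{s \in S}c(g_s)$. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] For each $w \in S^*$, the map $g_w$ is power-bounded.
\item[$(2)$] For all $w \in S^*$, we have $p^cg_w\Lambda \subseteq \Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(1) \Rightarrow (2)$ requires proof, and we may assume that $c > 0$. The subspace $\bigcap_k p^k\Lambda$ lies in $\Lambda$, and is preserved by each $g_s$, since $p^cg_s\Lambda \subseteq \Lambda$. Passing to the quotient, we may assume that $\Lambda$ is separated.

Apply Lemma~\ref{lattice-lem}(3) to each $g_s$, obtaining $u_s$, and data $v_i$, $\phi_i$, $k_i$ indexed by a finite set $I_s$. Let $I$ be the disjoint union of the $I_s$, and let $(e_i)$ be the standard basis of $\Q_p^I$. Define $\Pi := \diag(p^{k_i})$, so that $\det\Pi = p^c$, and define $v : \Q_p^I \to V$ and $b_s : V \to \Q_p^I$ by
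\[v(e_i) := v_i, \qquad b_s(x) := \sum_{i \in I_s}\phi_i(x)e_i.\]
Then $g_s = u_s + v\Pi^{-1}b_s$. Now set
\[\rho := \sum_{w \in S^*}u_wz_w, \qquad b := \sum_{s \in S}b_sz_s, \qquad T := b\rho v.\]
Thus $T$ is an $I \times I$ matrix over $\Z_p\nc{S}$ with zero constant term, and $\Pi - T$ is invertible over $\Q_p\nc{S}$. Applying~\eqref{resolvent-eq} with $x = \sum_s u_sz_s$ and $a = v\Pi^{-1}$ gives
\[\sum_{w \in S^*}g_wz_w = \rho + \rho v(\Pi-T)^{-1}b\rho.\]
Here $u_w\Lambda \subseteq \Lambda$, $b_s\Lambda \subseteq \Z_p^I$, and $v(\Z_p^I) \subseteq \Lambda$. So it suffices to show that $p^c(\Pi-T)^{-1}$ has entries in $\Z_p\nc{S}$.

Fix $\ell \geq 1$, and let $F$, $\OO$, $\theta$, $\iota$, $X_s$ be as in Section~\ref{twist-sect}. On the $F$-vector space $F^{\ell} \otimes_{\Q_p} V$ consider
\[\tilde g := \sum_{s} X_s \otimes g_s, \qquad \tilde u := \sum_s X_s \otimes u_s.\]
Then $\tilde g = \tilde u + \tilde a\tilde b$, where $\tilde a := 1 \otimes v\Pi^{-1}$ and $\tilde b := \sum_s X_s \otimes b_s$. Moreover,
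\[t\tilde b(1-t\tilde u)^{-1}\tilde a = \sum_{s \in S,\, w \in S^*}t^{|sw|}X_{sw} \otimes b_su_wv\Pi^{-1} = \iota\theta(T\Pi^{-1}),\]
where $|\cdot|$ denotes the length of a word. So the determinant associated to these data in Lemma~\ref{det-lem} is
\[D = \det\iota\theta(1-T\Pi^{-1}) = p^{-c\ell}\det\iota\theta(\Pi-T).\]
In particular, $D$ is bounded. For every word $w$, the map $g_w-u_w$ has finite rank, and so $\tr(g_w-u_w) \in \Z_p$, by (1) and Proposition~\ref{trace-prop}. Therefore
\[\tr(\tilde g^n-\tilde u^n) = \sum_{|w| = n}\tr(X_w)\tr(g_w-u_w) \in \OO\]
for all $n \geq 1$. By Lemma~\ref{det-lem}, $D'/D$ is bounded, and so $D$ is a unit of $\OO[[t]]$, by Lemma~\ref{unit-lem}.

Proposition~\ref{cramer-prop} now applies to $B = \theta(\Pi-T)$, and shows that $\theta\big(p^c(\Pi-T)^{-1}\big)$ is integral. By Lemma~\ref{twist-lem}(1), the coefficients of $p^c(\Pi-T)^{-1}$ at all words of length at most $\ell$ lie in $\Z_p$. Since $\ell$ was arbitrary, the proof is complete.
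\end{proof}

\begin{remark}
For finitely generated subgroups of $\mathrm{GL}_n(\Q_p)$, the fact that (1) implies boundedness is due to Parreau~\cite{Parreau}. Theorem~\ref{operator-thrm} supplies a bound that does not depend on $n$.
\end{remark}

The hypothesis of finite defect cannot be replaced by boundedness of the generators.

\begin{example}
Let $Q$ be an infinite finitely generated torsion group, such as Grigorchuk's~\cite{Grigorchuk}, with word length $|\cdot|$. Let $Q$ act by left multiplication on $V := \Q_p[Q]$, and let $\Lambda := \bigoplus_{q \in Q}p^{|q|}\Z_pq$. Each $q \in Q$ satisfies $p^{|q|}q\Lambda \subseteq \Lambda$ and has finite order, and so is power-bounded. But $p^kq \cdot 1 \notin \Lambda$ for $k < |q|$, and so $Q$ is not bounded.
\end{example}

\section{Groups}\label{gpsec}

We now pass from vector spaces to arbitrary abelian groups, and then to subgroups on which a larger group acts by conjugation.

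\subsection{Virtual endomorphisms}

A \emph{virtual endomorphism} of a group is a homomorphism into the group from a subgroup of finite index (see~\cite{Nekrashevych}). Let $A$ be an abelian group, written additively, and let $f_s : A_s \to A$ be virtual endomorphisms, indexed by a finite set $S$. For $w = s_1\cdots s_n$, we denote by $A_w$ the domain of the partial map $f_w := f_{s_1}\circ\cdots\circ f_{s_n}$, and we set
\[A_{\infty} := \bigcap_{w \in S^*}A_w.\]
Then $A_{\infty}$ is the largest subgroup of $\bigcap_s A_s$ that every $f_s$ maps into itself.

\begin{theorem}\label{virtual-thrm}
Let $A$ be an abelian group, let $f_s : A_s \to A$ $(s \in S)$ be finitely many virtual endomorphisms, and let $d := \prod_{s \in S}[A:A_s]$. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] For each $w \in S^*$ there is an integer $m \geq 1$ such that $mA \subseteq A_{w^n}$ for all $n \geq 0$.
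\item[$(2)$] $dA \subseteq A_{\infty}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). We prove the converse by induction on $d$, the case $d = 1$ being trivial. Passing to $A/A_{\infty}$ changes neither $d$ nor the validity of (1). So we may assume that $A_{\infty} = 0$, and must show that $dA = 0$.

Suppose first that $B := \{x \in A \mid px = 0\}$ is nonzero, for some prime $p$. Since $f_s(B \cap A_s) \subseteq B$ for all $s$, and $A_{\infty} = 0$, the group $B$ is not contained in every $A_s$. Restrict the $f_s$ to virtual endomorphisms of $A' := pA$, with domains $A'_s := pA_s$. We have
\[[A':A'_s] = [A:A_s+B] = [A:A_s]/[B:B \cap A_s],\]
and so the product $d'$ of these indices divides $d/p$. Also $pA_w \subseteq A'_w \subseteq A_w$ for every word $w$. Hence (1) holds for $A'$, and $A'_{\infty} = 0$. By induction $d'pA = 0$, and therefore $dA = 0$.

It remains to treat the case where $A$ is torsion-free. Then $f_s$ extends uniquely to a linear map $g_s$ of $A \otimes \Q$, and $g_w$ agrees with $f_w$ on $A_w$. The group $(g_sA+A)/A$ is a quotient of $A/A_s$. Given a prime $p$, extend the $g_s$ to $A \otimes \Q_p$, and consider the lattice $\Lambda := A \otimes \Z_p$. Then $p^{c(g_s)}$ divides $[A:A_s]$, and every $g_w$ is power-bounded, by (1). So Theorem~\ref{operator-thrm} gives $dg_w\Lambda \subseteq \Lambda$. This says that the torsion group $(dg_wA+A)/A$ has trivial $p$-primary part. As $p$ was arbitrary, $dg_wA \subseteq A$ for all $w$. Consequently
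\[g_w(d^2A) \subseteq dA \subseteq \bigcap_{s \in S}A_s\]
for all $w$, and so $d^2A \subseteq A_{\infty} = 0$. Thus $A = 0$.
\end{proof}

\begin{remark}
The constant $d$ is optimal, as one sees by taking $A = \Z/d\Z$ and a single virtual endomorphism with domain $0$. The first half of the proof is close in spirit to the bound of Brunner and Sidki~\cite{BS} on the torsion in abelian self-similar groups.
\end{remark}

\subsection{Commensurated subgroups}

Two subgroups of a group $G$ are \emph{commensurable} if their intersection has finite index in both, and a subgroup is \emph{commensurated} if it is commensurable with each of its conjugates. For a subgroup $X$ we write $\Core(X) := \bigcap_{g \in G}gXg^{-1}$.

\begin{definition}
Let $X$ be a subgroup of a group $G$. An element $g \in G$ has \emph{finite exponent on $X$} if there is an integer $m \geq 1$ such that $g^nx^mg^{-n} \in X$ for all $x \in X$ and $n \in \Z$.
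\end{definition}

\begin{lemma}\label{normalize-lem}
Let $X$ be a subgroup of a group $G$. If $g \in G$ normalizes a subgroup $Y$ commensurable with $X$, then $g$ has finite exponent on $X$.
\end{lemma}

\begin{proof}
Let $m_1 := [X:X \cap Y]!$ and $m_2 := [Y:X \cap Y]!$. For $x \in X$ we have $x^{m_1} \in Y$. Hence $g^nx^{m_1}g^{-n} \in Y$, and its $m_2$th power lies in $X$.
\end{proof}

We state the next result for groups with an auxiliary addition, so that it covers both abelian groups and the $p$-adic groups of Section~\ref{lazard-sect}.

\begin{proposition}\label{additive-prop}
Let $X$ be a subgroup of a group $G$, and let $S \subseteq G$ be a finite symmetric set with $G = N_G(X)\langle S\rangle$. Suppose that the set $X$ carries an abelian group operation $+$, with the following properties.
\begin{enumerate}
\item[$(1)$] $nx = x^n$ for all $x \in X$ and $n \in \Z$.
\item[$(2)$] For each $s \in S$ there is a subgroup $A_s$ of $(X,+)$, of finite index $d_s$, on which $x \mapsto sxs^{-1}$ is an additive map into $X$.
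\end{enumerate}
If every element of $G$ has finite exponent on $X$, then the exponent of $X/\Core(X)$ divides $d := \prod_{s \in S}d_s$.
\end{proposition}

\begin{proof}
Let $A := (X,+)$, and let $f_s : A_s \to A$ be conjugation by $s$. Since $dA \subseteq A_s$, we have $f_s(d^jA) \subseteq d^{j-1}A$ for all $j \geq 1$. Hence $d^kA \subseteq A_w$ for each word $w$ of length $k$.

Let $g \in G$ be the element represented by such a word $w$, and let $m$ be as in the definition of finite exponent. Given $x \in X$, set $y_n := g^nx^mg^{-n} \in X$. Then $d^ky_n \in A_w$, and $f_w(d^ky_n) = d^ky_{n+1}$, by (1). So $md^kx \in A_{w^n}$ for all $n \geq 0$. Theorem~\ref{virtual-thrm} now gives $dA \subseteq A_{\infty}$. Thus $gx^dg^{-1} \in X$ for all $x \in X$ and $g \in \langle S\rangle$, and therefore for all $g \in N_G(X)\langle S\rangle = G$.
\end{proof}

\begin{cor}\label{comm-cor}
Let $A$ be a commensurated abelian subgroup of a group $G$, and let $S \subseteq G$ be a finite symmetric set with $G = N_G(A)\langle S\rangle$. Then the following are equivalent.
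\begin{enumerate}
\item[$(1)$] Every element of $G$ has finite exponent on $A$.
\item[$(2)$] The exponent of $A/\Core(A)$ divides $\prod_{s \in S}[A:A \cap s^{-1}As]$.
\end{enumerate}
\end{cor}

\begin{proof}
For $(1) \Rightarrow (2)$, apply Proposition~\ref{additive-prop}, with $+$ the group operation of $A$, and $A_s := A \cap s^{-1}As$. The converse is immediate.
\end{proof}

\section{Locally compact groups}\label{lcsec}

From now on $G$ is a totally disconnected locally compact group. Any two of its compact open subgroups are commensurable. We use the characterization of \emph{uniscalar} groups as those in which every element normalizes a compact open subgroup~\cite{Willis1,Willis2}. This property evidently passes to quotients by closed normal subgroups.

\subsection{Locally nilpotent groups}

We start with two preliminary observations, the first of which is standard.

\begin{lemma}\label{generate-lem}
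If $G$ is compactly generated, and $U$ is a compact open subgroup, then $G = U\langle S\rangle$ for some finite symmetric set $S$.
\end{lemma}

\begin{proof}
Let $C$ be a compact symmetric generating set containing $1$. The compact symmetric set $UCU$ is a finite union of right cosets of $U$, so $UCU = US$ for a finite symmetric set $S \subseteq UCU$. Then $SU \subseteq US$, and hence $(UCU)^n = US^n$ for all $n \geq 1$.
\end{proof}

The center of a compact open subgroup need not be commensurated, so we shall enlarge it. Recall that the \emph{quasi-center} $\QZ(G)$ is the normal subgroup of elements whose centralizers are open. Let $H$ be its closure, and for each compact open subgroup $U$ define
\[A(U) := Z(U \cap H).\]
Then $gA(U)g^{-1} = A(gUg^{-1})$ for all $g \in G$.

\begin{lemma}\label{center-lem}
Let $U$ and $V$ be compact open subgroups of $G$.
\begin{enumerate}
\item[$(1)$] $Z(U) \subseteq A(U)$.
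\item[$(2)$] $A(U)$ and $A(V)$ are commensurable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $Z(U)$ have open centralizers, so they lie in $U \cap H$, and they commute with that group.

\smallskip

(2) By comparing both groups with $A(U \cap V)$, we may assume that $V \subseteq U$. Then $A(U) \cap V$ has finite index in $A(U)$, and is contained in $A(V)$.

Since $U$ is open, $U \cap \QZ(G)$ is dense in $U \cap H$. So there is a finite set $R \subseteq U \cap \QZ(G)$ meeting every left coset of the open subgroup $V \cap H$ of $U \cap H$. The centralizer $C$ of $R$ in $G$ is open, and hence $A(V) \cap C$ has finite index in the compact group $A(V)$. Its elements commute with $R(V \cap H) = U \cap H$, and so they lie in $A(U)$.
\end{proof}

\begin{theorem}\label{center-thrm}
Let $G$ be a compactly generated uniscalar group, and let $U$ be a compact open subgroup. Then the center of $U/\Core(U)$ has finite exponent.
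\end{theorem}

\begin{proof}
Replacing $G$ with $G/\Core(U)$, we may assume that $\Core(U) = 1$. The abelian group $A := A(U)$ is normalized by $U$, and is commensurated, by Lemma~\ref{center-lem}(2). So $G = N_G(A)\langle S\rangle$ for a finite symmetric set $S$, by Lemma~\ref{generate-lem}.

Each $g \in G$ normalizes some compact open subgroup $V$, and therefore normalizes $A(V)$, which is commensurable with $A$. By Lemma~\ref{normalize-lem}, $g$ has finite exponent on $A$. Thus $A/\Core(A)$ has finite exponent, by Corollary~\ref{comm-cor}. But $\Core(A) \subseteq \Core(U) = 1$, and $Z(U) \subseteq A$.
\end{proof}

\begin{theorem}\label{nilp-thrm}
Let $G$ be a compactly generated uniscalar group that has a nilpotent compact open subgroup. Then $U/\Core(U)$ has finite exponent, for every compact open subgroup $U$ of $G$.
\end{theorem}

\begin{proof}
Suppose first that $U$ is nilpotent, of class $k$. By Theorem~\ref{center-thrm}, the center of $U/\Core(U)$ has finite exponent $e$. Then every upper central factor of $U/\Core(U)$ has exponent dividing $e$, by~\cite[5.2.22]{Robinson}. So the exponent of $U/\Core(U)$ divides $e^k$.

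Now let $V$ be any compact open subgroup, and let $N := \Core(U)$. The subgroups $N \cap gVg^{-1}$, for $g \in G$, all have the same finite index $n$ in $N$. So $x^{n!} \in \Core(V)$ for all $x \in N$. Since $VN/N$ is commensurable with $U/N$, it has finite exponent, and hence so does $V/\Core(V)$.
\end{proof}

\subsection{Lazard groups}\label{lazard-sect}

Next we consider pro-$p$ groups that have an addition of the kind studied by Lazard, with no restriction on the rank.

\begin{definition}
Let $p$ be a prime. We call a profinite group $U$ a \emph{Lazard group} if it carries a second operation $+$, making it a torsion-free abelian pro-$p$ group for the same topology, such that the following hold for all $x,y \in U$.
\begin{itemize}
\item[(L1)] $nx = x^n$ for all $n \in \Z$.
\item[(L2)] For each $n \geq 0$ there is an element $z_n(x,y) \in U$ with $x^{p^n}y^{p^n} = p^nz_n(x,y)$, and $z_n(x,y) \to x+y$ as $n \to \infty$.
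\end{itemize}
\end{definition}

Note that $z_n(x,y)$ is unique, because $(U,+)$ is torsion-free.

\begin{example}
Every uniform pro-$p$ group is a Lazard group, by~\cite[Section 4.3]{DDMS}, and so every $p$-adic Lie group has an open Lazard subgroup. Arbitrary Cartesian products of Lazard groups, for the same prime, are again Lazard groups.

If $R$ is a profinite $\Z_p$-algebra without $p$-torsion, such as $M_k(\Z_p[[x]])$, then $1+p^2R$ is a Lazard group, with the addition transported from $p^2R$ by the exponential map. Indeed, for $a,b \in p^2R$ we have
\[\log\big(\exp(p^na)\exp(p^nb)\big) \in p^n(a+b) + p^{2n+2}R.\]
\end{example}

For these groups, as for abelian ones, the uniscalar hypothesis can be weakened to a condition that is also necessary.

\begin{theorem}\label{lazard-thrm}
Let $G$ be compactly generated, and let $U$ be a compact open subgroup that is either abelian or a Lazard group. Then the following are equivalent.
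\begin{enumerate}
\item[$(1)$] Every element of $G$ has finite exponent on $U$.
\item[$(2)$] $U/\Core(U)$ has finite exponent.
\end{enumerate}
In particular, $(2)$ holds if $G$ is uniscalar.
\end{theorem}

\begin{proof}
The implication $(2) \Rightarrow (1)$ is clear, and the last claim follows from Lemma~\ref{normalize-lem}. For $(1) \Rightarrow (2)$, choose $S$ as in Lemma~\ref{generate-lem}. If $U$ is abelian, then Corollary~\ref{comm-cor} applies. If $U$ is a Lazard group, then it suffices to verify condition (2) of Proposition~\ref{additive-prop}.

Let $s \in S$, and write $f(x) := sxs^{-1}$. The open set $U \cap s^{-1}Us$ contains an open subgroup $A_s$ of $(U,+)$, which necessarily has finite index. Let $x,y \in A_s$. By (L2), $z_n(x,y) \in A_s$ for all large $n$, and for such $n$,
\[p^nf(z_n(x,y)) = f\big(z_n(x,y)^{p^n}\big) = f(x)^{p^n}f(y)^{p^n} = p^nz_n(f(x),f(y)).\]
So $f(z_n(x,y)) = z_n(f(x),f(y))$. Letting $n \to \infty$ gives $f(x+y) = f(x)+f(y)$, as required.
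\end{proof}

When the rank is finite, we obtain the theorem of Gl\"ockner, Willis, and Parreau~\cite{GW,Parreau}.

\begin{cor}\label{lie-cor}
In a compactly generated uniscalar $p$-adic Lie group, every identity neighborhood contains a compact open normal subgroup.
\end{cor}

\begin{proof}
The neighborhood contains an open uniform subgroup $U$. By Theorem~\ref{lazard-thrm}, $\Core(U)$ contains $mU$ for some $m \geq 1$. This set is open, since $(U,+)$ is a finitely generated $\Z_p$-module.
\end{proof}

\begin{cor}\label{simple-cor}
Let $G$ be non-discrete, compactly generated, and topologically simple. If $G$ has an open Lazard subgroup, then $G$ is not uniscalar, and some element of $G$ has a nontrivial contraction group.
\end{cor}

\begin{proof}
Let $U$ be an open Lazard subgroup. A topologically simple profinite group is finite, so $G$ is not compact, and $\Core(U) = 1$. Since $U$ is nontrivial and torsion-free, $G$ is not uniscalar, by Theorem~\ref{lazard-thrm}. Finally, if $g$ and $g^{-1}$ both have trivial contraction groups, then $g$ normalizes a compact open subgroup, by~\cite[Theorem 2.1]{CRW}.
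\end{proof}

\subsection{Examples}

We end by showing that the conclusions above cannot be strengthened, and that compact generation is needed. The first construction follows the pattern of~\cite{KW,BM} and~\cite[Proposition 11.4]{Glockner}.

\begin{example}\label{sharp-eg}
Grigorchuk's finitely generated torsion group $Q$ acts transitively on a set $Y$ whose Schreier graph has two ends~\cite{Vorobets}. So there is an infinite set $Y_1 \subseteq Y$, with infinite complement, such that $qY_1$ differs from $Y_1$ by a finite set, for every $q \in Q$. Given $n \geq 2$, let $M$ be the group of functions $Y \to \Z/n\Z$ that vanish at all but finitely many points outside $Y_1$. Topologize $M$ so that $U := (\Z/n\Z)^{Y_1}$ is a compact open subgroup, and let $G := M \rtimes Q$.

The group $G$ is generated by $U$ and $Q$, and so is compactly generated. It is uniscalar, as each element of $Mq$ normalizes the finite intersection $\bigcap_i q^iUq^{-i}$. By transitivity, $\Core(U) = 1$. Thus $U/\Core(U)$ is infinite, of exponent $n$. An open normal subgroup of $G$ contains all functions supported at some one point, and hence all finitely supported functions. Its image in the discrete space $G/U$ is then infinite. So $G$ has no compact open normal subgroup.

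There is also a torsion-free version. Let $\widetilde M$ be the preimage of $M$ in $\Z_p^Y$, for $n = p^k$, topologized so that the preimage $\widetilde U$ of $U$ is compact and open. The same arguments show that $\widetilde M \rtimes Q$ is compactly generated and uniscalar. The group $\widetilde U$ is a torsion-free abelian pro-$p$ group, with core $(p^k\Z_p)^Y$. Yet $\widetilde M \rtimes Q$ has no compact open normal subgroup, because its quotient $G$ has none.
\end{example}

\begin{example}
For $n \geq 1$ let $G_n := (\Z/p^n\Z) \wr (\Z/2\Z)$, and let $U_n$ be one of the two cyclic factors of its base group. Let $G$ be the group of sequences in $\prod_n G_n$ with almost all entries in the corresponding $U_n$, topologized so that $U := \prod_n U_n$ is compact and open. Each element of $G$ lies in a compact open subgroup, so $G$ is uniscalar. However, $U$ is abelian of infinite exponent, and $\Core(U) = 1$.
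\end{example}

\end{document}
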